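# The matrix formula for one-sided curves from one linear equation per triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilbert, Philbin and Wright proved that the matching expansion of a one-sided closed curve, with coefficients from any principal lamination, is the trace of a product of elementary 2×2 matrices. We give a short direct proof. Indexing rows and columns by the ends of the crossed arcs removes the orientation from the problem. A single symmetric linear equation in each triangle then evaluates the product along every admissible path. The same argument covers two-sided curves and arcs.

## 1. Introduction

Let $T$ be a triangulation of an unpunctured marked surface, orientable or not, equipped with a principal lamination. A curve $\gamma$ has a matching expansion
$$X_\gamma=\frac1{\operatorname{cross}_T(\gamma)}\sum_P x(P)\,y(P).$$
The sum is over the good matchings of its band graph if $\gamma$ is closed, and over the perfect matchings of its snake graph if $\gamma$ is an arc. The curve also has $M$-paths $\rho$, each of which defines a matrix $M(\rho)$. Section 2 recalls these definitions.

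**Theorem.** *Let $\rho$ be any $M$-path for $\gamma$, where $\gamma$ may intersect itself.*

1. *If $\gamma$ is a non-contractible closed curve, one-sided or two-sided, then $|\operatorname{tr}M(\rho)|=X_\gamma$.*
2. *If $\gamma$ is a generalized arc, then $|M(\rho)_{12}|=X_\gamma$.*

The one-sided case is the main theorem of Gilbert, Philbin and Wright [GPW, Theorem 6.8]. The other cases are the identities of their Theorem 5.7. Their companion result for abstract band graphs, Theorem 6.4, is obtained in Section 5.

### Previous proofs

Musiker and Williams [MW] proved the orientable case with principal coefficients, extending work of Fock and Goncharov [FG]. The only proof I know for one-sided curves is that of [GPW], which follows [MW] and has three stages:

- An induction on tiles identifies four matrix entries with four differently normalized sums over matchings. It uses bijections from [MW] and splits into cases by tile shape and shear sign.
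- A specially chosen standard $M$-path is multiplied out, again case by case.
- A separate invariance lemma, resting on [MW, Lemma 4.8], passes to other $M$-paths.

In the orientable setting, Banaian and Kelley [BK] simplified the calculations of [MW] using universal snake graphs. Kantarcı Oğuz and Yıldırım [KY], and later [BKKKY], related matchings to $T$-walks, order ideals and rank matrices. Rank matrices are a different family from the $M$-path matrices of the Theorem.

### What is new

The contribution is the proof. We attach to each triangle crossed by $\gamma$ one matrix $A_j$, given by a single formula that needs no orientation. Two facts then suffice:

- The nonzero terms of $\operatorname{tr}(A_d\cdots A_1)$ are the good matchings.
- Every passage of an $M$-path through the $j$th triangle has matrix $\pm A_j$ in suitable coordinates.

There is no recursion on classes of matchings, no standard path, no invariance lemma and no double cover. The proof never asks whether the curve is one-sided, and it uses only the definitions.

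Two ideas are borrowed. Encoding a matching by the directions of the diagonals is the correspondence with complete $T$-paths of Musiker and Schiffler [MS]; see also [KY]. Equation (5) below is the classical relation among three plane vectors whose pairwise determinants are lambda lengths, as in [FG]. Connections defined by one linear equation per triangle were studied by Dynnikov and Novikov [DN].

The interpretation of $X_\gamma$ as the Laurent expansion of a (quasi-)cluster variable, up to an explicit monomial for some laminations, is a separate theorem of Wilson [W]. It is quoted in [GPW], and is neither used nor reproved here.

## 2. Definitions

Each arc or boundary segment $e$ of $T$ has a variable $x_e$, and each arc $\tau$ has a variable $y_\tau$. We treat the variables as positive real numbers. No sign $\pm$ below depends on their values, so our identities are identities of Laurent polynomials.

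The principal lamination enters only through its shear coordinates $b(\tau)=\pm1$. These are computed using an orientation of the surface along $\tau$. Reversing that orientation exchanges $S$- and $Z$-intersections, so it negates $b(\tau)$.

**The strip.** Put $\gamma$ in minimal position, crossing $\tau_1,\dots,\tau_d$ in order. Assume $d\ge1$; arcs with $d=0$ are treated in Section 4. Write $x_j=x_{\tau_j}$ and $y_j=y_{\tau_j}$, so that $\operatorname{cross}_T(\gamma)=x_1\cdots x_d$.

The $j$th crossing leads from a triangle $\Delta_{j-1}$ to a triangle $\Delta_j$. We regard each $\Delta_j$ as a separate triangle with three distinct corners and sides, even if some are identified in the surface. The side with corners $p,q$ has variable $x_{pq}$. Let $o$ be the corner of $\Delta_0$ opposite $\tau_1$, and $o'$ the corner of $\Delta_d$ opposite $\tau_d$. If $\gamma$ is closed, then $\tau_{d+1}=\tau_1$, and $\Delta_0,\Delta_d$ are copies of one triangle.

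**Snake graphs.** Orient the strip $\Delta_0\cup\dots\cup\Delta_d$, which is a disc. The tile $G_j$ is $\Delta_{j-1}\cup\Delta_j$ drawn as a unit square, with $\tau_j$ as its NW–SE diagonal and $\Delta_{j-1}$ below that diagonal. The drawing preserves orientation for odd $j$ and reverses it for even $j$. The snake graph is formed by attaching $G_{j+1}$ to the north or east of $G_j$, along the side of $\Delta_j$ that $\gamma$ does not cross. Diagonals are not edges.

For a perfect matching $P$, the weight $x(P)$ is the product of the variables of its edges. Consider the path from $o$ to $o'$ that alternates between edges of $P$ and diagonals. The monomial $y(P)$ is the product of the $y_j$ for which this path

- runs down the $j$th diagonal, if $(-1)^{j-1}b(\tau_j)=1$;
- runs up the $j$th diagonal, if $(-1)^{j-1}b(\tau_j)=-1$.

Here $b$ is computed in the orientation of the strip [GPW, Definitions 4.8–4.11].

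**Band graphs.** If $\gamma$ is closed, the uncrossed side $a$ of $\Delta_0=\Delta_d$ has one copy in $G_1$ and one in $G_d$. Gluing them gives the band graph. Its good matchings correspond to the perfect matchings of the snake graph that contain at least one of these two copies. One deletes a copy of $a$ and keeps the monomial $y(P)$. This is the standard notion [MW, Section 3], and the one used in [GPW, Corollary 6.3].

**$M$-paths** [GPW, Definitions 5.1, 5.3 and 6.5]. Near an end $p$ of a side $\tau$, on a small circle about $p$, the *stations* $v^+_{p,\tau}$ and $v^-_{p,\tau}$ lie just clockwise and just counterclockwise of $\tau$. The elementary steps between stations are as follows, with $\varepsilon,\varepsilon'\in\{+1,-1\}$.

- *Type 1* goes around the corner $p$ of a triangle $pqr$, from $v^{\varepsilon}_{p,pq}$ to $v^{-\varepsilon}_{p,pr}$. It is clockwise when $\varepsilon=+1$. Its matrix is
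$$\begin{pmatrix}1&0\\ \varepsilon\,x_{qr}/(x_{pq}x_{pr})&1\end{pmatrix}.$$
- *Type 2* crosses an arc $\tau$, from $v^{\varepsilon}_{p,\tau}$ to $v^{-\varepsilon}_{p,\tau}$. Its matrix is $\operatorname{diag}(1,y_\tau)$ if it is clockwise and $b(\tau)=1$, or counterclockwise and $b(\tau)=-1$. Otherwise its matrix is $\operatorname{diag}(y_\tau,1)$.
- *Types 3 and 3′* run alongside $pq$, from $v^{\varepsilon}_{p,pq}$ to $v^{\varepsilon'}_{q,pq}$. Type 3 has $\varepsilon'=-\varepsilon$. Type 3′, which passes through a crosscap, has $\varepsilon'=\varepsilon$. In both cases the matrix is
$$\pm\begin{pmatrix}0&\varepsilon\,x_{pq}\\ \varepsilon'/x_{pq}&0\end{pmatrix},$$
with an overall sign that will not matter.

Here "clockwise" and $b$ refer to a local orientation at $p$. We allow it to be chosen afresh after each step alongside a side, so the placement of the crosscaps is irrelevant.

An *$M$-path* $\rho$ for $\gamma$ is a sequence of steps that makes the same crossings as $\gamma$, in the same order. If $\gamma$ is closed, $\rho$ returns to its initial station with its initial local orientation. If $\gamma$ is an arc, $\rho$ runs from a station at $o$ to a station at $o'$. The matrix $M(\rho)$ is the product of the step matrices, with later steps on the left.

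## 3. Proof for closed curves

### The matrices $A_j$

Let $E_j$ be the set of the two ends of $\tau_j$, with $E_{d+1}=E_1$. For $s\in E_j$, let $\bar s$ be the other end.

Looking along $\gamma$, call the left end of $\tau_j$ *heavy* if $b(\tau_j)=1$, and the right end heavy if $b(\tau_j)=-1$. Reversing the orientation swaps left with right and negates $b$. So **the heavy end does not depend on the orientation.** Put $c_j(s)=y_j$ if $s$ is heavy, and $c_j(s)=1$ otherwise.

A step across $\tau_j$ at the end $s$ is clockwise exactly when $s$ is the right end. Its matrix is therefore always
$$\operatorname{diag}\bigl(c_j(s),\,c_j(\bar s)\bigr).\tag{1}$$
In the tile $G_j$, the left end of $\tau_j$ is the upper one for odd $j$ and the lower one for even $j$. So if the alternating path of $P$ enters the $j$th diagonal at $s_j$, then
$$y(P)=c_1(s_1)\cdots c_d(s_d).\tag{2}$$

Regard $s\in E_j$ and $t\in E_{j+1}$ as corners of $\Delta_j$, on the sides where $\gamma$ enters and leaves. Put $w_j(s,t)=x_{st}$ if these corners are distinct, and $w_j(s,t)=0$ if they coincide. Define $A_j:\mathbb R^{E_j}\to\mathbb R^{E_{j+1}}$ by
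$$(A_ju)(t)=\frac1{x_j}\sum_{s\in E_j}w_j(\bar s,t)\,c_j(s)\,u(s).\tag{3}$$

### The matching side

**Lemma 1.** $X_\gamma=\operatorname{tr}(A_d\cdots A_1)$.

*Proof.* For $1\le j<d$, write $\tau_j=pq$ and $\tau_{j+1}=pr$ in $\Delta_j$. The upper half of $G_j$ joins both ends of the $j$th diagonal to $r$. The lower half of $G_{j+1}$ joins $q$ to both ends of the next diagonal. They share the edge $qr$.

Thus the vertices of the snake graph lie in levels $\{o\},E_1,\dots,E_d,\{o'\}$, and edges join consecutive levels. Vertices $s\in E_j$ and $t\in E_{j+1}$ are joined exactly when $w_j(s,t)\neq0$, and this number is the weight of the edge.

A perfect matching pairs $o$ with some $s_1\in E_1$. It must then pair $\bar s_1$ with some $s_2\in E_2$, and so on. The perfect matchings are therefore exactly the sets of edges of the form
$$o\,s_1,\quad \bar s_1s_2,\quad\dots,\quad \bar s_{d-1}s_d,\quad \bar s_d\,o'.\tag{4}$$
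The alternating path enters the $j$th diagonal at $s_j$.

In the triangle $\Delta_0=\Delta_d$ we have $a=oo'$. The first edge of (4) is a copy of $a$ when $s_1$ is the corner $o'$, and the last is a copy of $a$ when $\bar s_d$ is the corner $o$. In either case, deleting that copy leaves the other of the two edges, which has weight $w_d(\bar s_d,s_1)$. If neither is a copy of $a$, then $s_1$ and $\bar s_d$ are both the third corner, and $w_d(\bar s_d,s_1)=0$.

With (2) and $s_{d+1}=s_1$, this gives
$$X_\gamma=\sum_{s_1,\dots,s_d}\ \prod_{j=1}^d\frac{w_j(\bar s_j,s_{j+1})\,c_j(s_j)}{x_j}=\operatorname{tr}(A_d\cdots A_1).\qquad\square$$

### The path side

Call a function $f$ on the corners of a triangle $pqr$ *balanced* if
$$x_{qr}f(p)+x_{pr}f(q)+x_{pq}f(r)=0.\tag{5}$$
Any values at two corners extend uniquely to a balanced function. At a station $z=v^\varepsilon_{p,pq}$ inside the triangle, put
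$$[f]_z=\begin{pmatrix}f(p)\\ \varepsilon f(q)/x_{pq}\end{pmatrix}.$$

**Lemma 2.** *If $f$ is balanced, any sequence of steps inside the triangle from $z$ to $z'$ sends $[f]_z$ to $\pm[f]_{z'}$. The sign does not depend on $f$.*

*Proof.* It suffices to check one step. A step of type 1 keeps the first entry. By (5), it turns the second entry into
$$\varepsilon\,\frac{x_{qr}f(p)+x_{pr}f(q)}{x_{pq}x_{pr}}=-\varepsilon\,\frac{f(r)}{x_{pr}}.$$
A step of type 3 or 3′ gives $\pm\bigl(f(q),\ \varepsilon'f(p)/x_{pq}\bigr)^{\mathsf T}$. In each case the result is $\pm[f]_{z'}$. $\square$

**Proof of part 1 of the Theorem.** Let $z_j=v^{\varepsilon}_{s,\tau_j}$ be the station from which $\rho$ makes its $j$th crossing; both $s$ and $\varepsilon$ depend on $j$. Define an isomorphism $C_j:\mathbb R^{E_j}\to\mathbb R^2$ by
$$C_ju=\begin{pmatrix}u(s)\\ -\varepsilon\,u(\bar s)/x_j\end{pmatrix}.$$
Let $M_j$ be the matrix of the part of $\rho$ from $z_j$ to $z_{j+1}$. We claim that
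$$M_jC_j=\pm\,C_{j+1}A_j.\tag{6}$$

Given $u\in\mathbb R^{E_j}$, let $f$ be the balanced function on $\Delta_j$ that equals $c_ju$ on $E_j$. By (1), the crossing step sends $C_ju$ to $[f]_z$, where $z=v^{-\varepsilon}_{s,\tau_j}$ is the station it reaches. The remaining steps stay in $\Delta_j$, so Lemma 2 gives
$$M_jC_ju=\pm[f]_{z_{j+1}}.$$
Write $\tau_j=pq$ and $\tau_{j+1}=pr$. By (3) and (5),
$$(A_ju)(p)=f(p),\qquad (A_ju)(r)=\frac{x_{qr}f(p)+x_{pr}f(q)}{x_{pq}}=-f(r).\tag{7}$$
Hence $C_{j+1}A_ju$ equals $[f]_{z_{j+1}}$ if $z_{j+1}$ is at $p$, and $-[f]_{z_{j+1}}$ if it is at $r$. This proves (6).

The trace is invariant under cyclic shifts, so we may start $\rho$ at $z_1$. Since $z_{d+1}=z_1$, we have $C_{d+1}=C_1$, and (6) gives
$$M(\rho)=M_d\cdots M_1=\pm\,C_1\,(A_d\cdots A_1)\,C_1^{-1}.$$
By Lemma 1, $\operatorname{tr}M(\rho)=\pm X_\gamma$. As $X_\gamma\ge0$, part 1 follows. $\blacksquare$

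## 4. Proof for arcs

Set $E_{d+1}=\{o'\}$ in (3), so that $A_d$ is a row vector. Define $u\in\mathbb R^{E_1}$ by $u(s)=x_{os}$. Then (2) and (4) give
$$X_\gamma=A_d\cdots A_1u.$$

Write $\Delta_0=opq$. The function
$$f(o)=0,\qquad f(p)=x_{op},\qquad f(q)=-x_{oq}$$
is balanced. Its column is $\pm(0,1)^{\mathsf T}$ at the initial station of $\rho$, and $\pm C_1u$ at $z_1$. By Lemma 2 and (6), the part of $\rho$ up to $z_d$ sends $(0,1)^{\mathsf T}$ to $\pm C_du'$, where $u'=A_{d-1}\cdots A_1u$.

Let $g$ be the balanced function on $\Delta_d$ that equals $c_du'$ on $E_d$. By (1) and Lemma 2, the rest of $\rho$ sends $C_du'$ to a column with first entry $\pm g(o')$. The second equation in (7) gives $g(o')=-A_du'=-X_\gamma$. Thus $M(\rho)_{12}=\pm X_\gamma$.

If $d=0$, then $\rho$ stays in a triangle $opq$ with side $\gamma=op$. Lemma 2, applied to the same $f$, gives $M(\rho)_{12}=\pm x_{op}=\pm X_\gamma$. $\blacksquare$

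## 5. The explicit formulas of [GPW]

The Theorem is now proved. The formulas of [GPW] for abstract graphs are Lemma 1 written in coordinates. That lemma uses only a labelled strip of triangles. It therefore applies to abstract snake and band graphs, whose parallelograms are the regions between consecutive diagonals.

Orient the strip, and use the coordinates $\bigl(u(\text{right}),\,u(\text{left})/x_j\bigr)$ on $\mathbb R^{E_j}$. Let $a_j$ be the uncrossed side of $\Delta_j$. Put $Y_j=\operatorname{diag}(1,y_j)$ if $b(\tau_j)=1$, and $Y_j=\operatorname{diag}(y_j,1)$ otherwise. By (3), the matrix of $A_j$ is
$$m_j=\begin{pmatrix}1&0\\ \dfrac{x_{a_j}}{x_jx_{j+1}}&1\end{pmatrix}Y_j
\qquad\text{or}\qquad
m_j=\begin{pmatrix}\dfrac{x_{j+1}}{x_j}&x_{a_j}\\ 0&\dfrac{x_j}{x_{j+1}}\end{pmatrix}Y_j,$$
according as $\tau_j$ and $\tau_{j+1}$ meet on the right or on the left.

These are the matrices of [GPW, Definition 5.10], selected by the rule used in the proofs of their Theorems 5.7 and 6.8. The "same shape" wording of that definition must be read in this way. Taken literally, it would count 4 matchings instead of 5 for a snake graph with two north-pointing parallelograms.

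For a one-sided curve, choose the orientation so that $\tau_d$ and $\tau_{d+1}$ meet on the right, as in [GPW]. One circuit exchanges left and right. The coordinates on $\mathbb R^{E_{d+1}}$ are therefore converted to those on $\mathbb R^{E_1}$ by $\left(\begin{smallmatrix}0&x_1\\1/x_1&0\end{smallmatrix}\right)$. Multiplying this into $m_d$, Lemma 1 becomes
$$\sum_Px(P)y(P)=x_1\cdots x_d\,\operatorname{tr}\left[\begin{pmatrix}x_a/x_d&x_1\\ 1/x_1&0\end{pmatrix}Y_d\;m_{d-1}\cdots m_1\right].$$
This is **[GPW, Theorem 6.4]**, for both shear signs.

For a two-sided curve there is no exchange, and we get their Theorem 5.15. The formula $X_\gamma=A_d\cdots A_1u$ for arcs, in the same coordinates, is their Theorem 5.14.

Finally, the $A_j$ depend on neither a path nor an orientation, and their entries are zero or Laurent monomials with coefficient 1. Moving the base point permutes them cyclically. So the proof also gives independence of the $M$-path, positivity, and invariance under reflection and rotation about a crosscap. These are proved separately in [GPW], as Lemma 6.6, Corollary 6.10, Lemma 6.11 and Proposition 6.12.

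**Example.** In the Möbius band example of [GPW, Section 6.3], in its notation, the curve crosses $z,w,x,y$. Consecutive arcs meet on the right, left, left and right, and the uncrossed sides are $c,a,b,d$. All left ends are heavy, with weights $Z,W,X,Y$. Writing R and L for right and left ends, the nonzero terms in Lemma 1 are:

| $s_1s_2s_3s_4$ | RRRR | RLRR | RLLR | RLLL | LLRR | LLLR |
|---|---|---|---|---|---|---|
| numerator | $dxyz$ | $acdyW$ | $bcdwWX$ | $cwxzWXY$ | $awy^2WZ$ | $bw^2yWXZ$ |

Their sum divided by $wxyz$ is the trace computed there from thirteen step matrices.
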